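\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\RInd}{RInd}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\gldim}{gl.dim}
\def\k{\Bbbk}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\O{\mathcal{O}}
\def\T{\mathcal{T}}
\def\RG{\mathrm{R}\Gamma}

\title[Non-commutative resolutions of horospherical varieties]{Non-commutative resolutions of horospherical varieties and of algebras of covariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

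\begin{document}

\begin{abstract}
We show that every normal affine horospherical variety in characteristic zero carries a non-zero torsion-free module whose endomorphism ring has finite global dimension. This follows from an extension of the theorem of \v{S}penko and Van den Bergh on reductive quotient singularities to the invariants of any subgroup containing a maximal unipotent subgroup. For cones over flag varieties, in every type and every polarization, the module can be chosen reflexive.
\end{abstract}

\maketitle

\section*{Introduction and motivation}

Let $G$ be a connected reductive group over an algebraically closed field $\k$ of characteristic zero, and let $U$ be a maximal unipotent subgroup. A normal $G$-variety is \emph{horospherical} if it has a dense orbit $G/H$ with $H\supset U$. Toric varieties, cones over flag varieties and the affine closure of $G/U$ are examples. These varieties are the limiting objects of spherical geometry, since every affine spherical variety degenerates flatly to a horospherical one \cite{pop}. For a semisimple group, viewed as a $G\times G$-variety, the limit is Vinberg's asymptotic semigroup \cite{vi}.

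\smallskip

Spherical varieties are usually singular, and one would like to keep on them the tools that smoothness provides. Gonzales \cite{go} does this for the equivariant cohomology of group embeddings, under the assumption of rational smoothness. For coherent sheaves there is a different approach, in which the coordinate ring is replaced by a regular non-commutative algebra. Following \cite{ditv}, a \emph{non-commutative resolution} of a normal domain $R$ is an algebra $\End_R(M)$ of finite global dimension, where $M$ is a finitely generated faithful $R$-module. We call the resolution \emph{reflexive} if $M$ is reflexive, as required in \cite{svdb}. Such resolutions need not exist: the cone over a smooth plane cubic has none \cite{ditv}.

\smallskip

The main general existence theorem is due to \v{S}penko and Van den Bergh \cite[Theorem 1.3.1 and Corollary 1.3.5]{svdb}. It concerns $\k[Z]^G$, where $Z$ is a smooth affine $G$-variety. This ring is always a corner $e\Lambda e$ of a module-finite algebra $\Lambda$ of finite global dimension. Moreover, $\Lambda$ is a reflexive resolution if the action is \emph{generic}, meaning that the points with closed orbit and trivial stabilizer form a non-empty open set whose complement has codimension at least two. Toric varieties are treated in \cite{svdb,fms}. Other families come from tilting bundles on Grassmannians: determinantal varieties and their relatives \cite{blv,wz}, and minimal nilpotent orbit closures of type $A$ \cite{ha}. In type $A$ the affine closure of $G/U$ is a reductive quotient of a vector space \cite{dks}. We know of no such presentation for a general group.

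\smallskip

The purpose of this article is to pass beyond reductive quotients. We prove the following results, uniformly in the type of $G$.
\begin{enumerate}[(A)]
\item \emph{Every normal affine horospherical variety has a non-commutative resolution} (Corollary \ref{horo.cor}).
\item \emph{Let $Z$ be a smooth affine $G$-variety and let $H\supset U$ be a closed subgroup. Then $\k[Z]^H$ is a corner of a module-finite algebra of finite global dimension. If $G$ acts generically, this algebra is a non-commutative resolution of $\k[Z]^H$} (Corollary \ref{inv.cor}).
\item \emph{Every normal cone over a flag variety has a reflexive non-commutative resolution} (Theorem \ref{cone.thm}).
\end{enumerate}
Both (A) and (B) are cases of Theorem \ref{main.thm}. The modules obtained there are torsion-free, but we do not claim that they are reflexive. Crepancy is not addressed. For reductive monoids, our results reach the horospherical degenerations and the closures of the minimal non-zero orbits. Whether every reductive monoid has a non-commutative resolution is left open.

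\smallskip

We write the rings in question as invariants of a Borel subgroup $B$ on a product $Z\times\mathbb{A}^p$. Two difficulties appear that are absent from \cite{svdb}. First, $B$ has higher cohomology. We control it with the excellent filtrations of Polo, van der Kallen and Mathieu \cite{po,vdk1,ma1}, which Samokhin and van der Kallen \cite{svdk} used to construct exceptional collections on flag varieties. Second, one must reduce to a finite set of weights. In \cite{svdb} this is done with Koszul complexes and an induction on the faces of a zonotope, an idea that we borrow. For $B$ the Koszul complexes have to be composed with Demazure functors, and their weights may then leave the zonotope. The new point is that the escaping terms are attached to shorter elements of the Weyl group and remain close to the dominant chamber. A second induction, on length, disposes of them.

\smallskip

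The paper is organized as follows. Section 1 recalls what we need about horospherical varieties and $B$-modules. Section 2 carries out the reduction to finitely many weights (Theorem \ref{window.thm}). Section 3 constructs the algebras and contains the main results. Section 4 treats cones over flag varieties.

\subsection*{Notation and Conventions}
Varieties are irreducible and defined over $\k$. We fix $B=TU$, with $T$ a maximal torus, and declare the roots of $B$ negative. We write $\Xi$ for the character group of $T$, $\Xi^+$ for the set of dominant weights, and $W$ for the Weyl group, with length $\ell$ and Bruhat order $\le$. A linear form on $\Xi_\R$ is \emph{dominant} if it is non-negative on the positive roots.

Representations are rational and of at most countable dimension. The one-dimensional $B$-module of weight $\lambda$ is $\k_\lambda$. For $\lambda\in\Xi^+$, the simple $G$-module $\Ind_B^G\k_\lambda$ is denoted by $H^0(\lambda)$. Parabolic subgroups contain $B$. The homogeneous bundle with fibre $N$ is $\mathcal{L}(N)$. We write $\RG(B,-)$ for rational cohomology, and $\langle\,\cdots\rangle$ for the thick subcategory generated by a family of objects.

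\section{Preliminaries}

\subsection{Horospherical varieties and algebras of covariants}\label{cov.sub}
A finitely generated submonoid $\Gamma\subset\Xi^+$ is \emph{saturated} if $\Gamma=\Z\Gamma\cap\R_{\ge0}\Gamma$. For such a monoid, put
$$X_\Gamma=\Spec\bigoplus_{\gamma\in\Gamma}H^0(\gamma).$$
The normal affine horospherical varieties are exactly the $X_\Gamma$ \cite{vp}. Let $P_\Gamma$ be the largest parabolic subgroup to which all elements of $\Gamma$ extend. The open orbit of $X_\Gamma$ is $G\times_{P_\Gamma}\Spec\k[\Z\Gamma]$.

For an affine $G$-variety $Z$, we consider the \emph{algebra of covariants}
$$R(Z,\Gamma)=(\k[Z]\otimes\k[X_\Gamma])^G=\bigoplus_{\gamma\in\Gamma}(\k[Z]\otimes\k_\gamma)^B.$$
If $G$ acts on itself by translation, then $R(G,\Gamma)=\k[X_\Gamma]$. If $H\supset U$ is a closed subgroup, then $H/(H\cap B)$ is a flag variety and $H\cap B=(H\cap T)U$. Hence $\k[Z]^H=R(Z,\Gamma)$, where $\Gamma$ consists of the dominant weights that are trivial on $H\cap T$.

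\subsection{Demazure functors}
Our references are \cite{ja,vdk2}. For a simple reflection $s$ with minimal parabolic subgroup $P_s$, regard $H_s=\RInd_B^{P_s}$ as an endofunctor of the bounded derived category of $B$-modules. For a reduced expression $w=s_1\cdots s_l$, one has
$$H_w:=H_{s_1}\cdots H_{s_l}\simeq\RG(X_w,\mathcal{L}(-)),\qquad X_w=\overline{BwB}/B.$$
The functor $H_sH_w$ is isomorphic to $H_{sw}$ if $sw>w$, and to $H_w$ otherwise.

\begin{lem}\label{dem.lem}
Let $w\in W$ and $\lambda,\chi\in\Xi$, and let $N,N'$ be $B$-modules.
\begin{enumerate}[(a)]
\item The cohomology of $H_w(\k_\chi)$ has its weights in $\conv\{x\chi\mid x\le w\}$.
\item $\RG(B,N\otimes H_wN')\simeq\RG(B,H_{w^{-1}}N\otimes N')$.
\item If a dominant form is positive on all weights of $N$, then $\RG(B,N)=0$.
\item $\k_\lambda\otimes H_w(\k_\chi)$ belongs to the thick subcategory generated by $H_w(\k_{\chi+w^{-1}\lambda})$ and the objects $H_x(\k_{\chi+\zeta})$ with $\ell(x)<\ell(w)$ and $\zeta\in\Xi\cap\conv(W\lambda)$.
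\end{enumerate}
\end{lem}

\begin{proof}
The weights of $H_s(\k_\chi)$ lie on the segment $[\chi,s\chi]$, which gives (a) by induction. For $w=s$, both sides of (b) equal $\RG(P_s,H_sN\otimes H_sN')$, by the tensor identity. The same holds for bounded complexes, so (b) follows by iteration. For (c), note that $\RG(B,N)$ is computed by $(\bigwedge^\bullet\mathfrak{u}^*\otimes N)^T$, and that the weights of $\mathfrak{u}^*$ are the positive roots.

For (d), consider the $B$-equivariant line bundles $\k_\lambda\otimes\O_{P_s/B}$ and $\mathcal{L}(\k_{s\lambda})$ on $P_s/B\simeq\mathbb{P}^1$. Both have weight $\lambda$ at $sB$, so they are isomorphic on the open $B$-orbit. One of them therefore embeds in the other, and the quotient is filtered by skyscrapers at the base point with weights in $[\lambda,s\lambda]$. Tensoring with $\mathcal{L}(N)$ and taking cohomology, we obtain
$$\k_\lambda\otimes H_sN\in\big\langle H_s(\k_{s\lambda}\otimes N),\ \k_\zeta\otimes N\ \big|\ \zeta\in[\lambda,s\lambda]\big\rangle$$
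for every bounded complex $N$. Now write $w=sw'$ with $w'<w$, and take $N=H_{w'}(\k_\chi)$. Assertion (d) follows by applying the induction hypothesis to $\k_{s\lambda}\otimes N$ and to each $\k_\zeta\otimes N$.
\end{proof}

\subsection{Excellent filtrations}
Write $\nu\in\Xi$ as $\nu=w\mu$, with $\mu$ dominant and $w$ of minimal length. The complex $\nabla(\nu)=H_w(\k_\mu)$ is concentrated in degree zero, and it is a quotient of $H^0(\mu)$. Let $Q(\nu)\subset\nabla(\nu)$ be the submodule of sections vanishing on the boundary of $X_w$, and put $\Delta(\nu)=Q(-\nu)^*$.

We write $\eta\prec\nu$ if $\eta\in\conv(W\nu)\setminus W\nu$, or if $\eta=x\mu$ with $x<w$. The socle of $\nabla(\nu)$ and the head of $\Delta(\nu)$ are $\k_\nu$. In both modules $\nu$ has multiplicity one, and all other weights are $\prec\nu$. Consequently,
\begin{equation}\label{tri.eq}
\langle\k_\eta\mid\eta\preceq\nu\rangle=\langle\nabla(\eta)\mid\eta\preceq\nu\rangle=\langle\Delta(\eta)\mid\eta\preceq\nu\rangle.
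\end{equation}

A $B$-module is \emph{excellent} if it has an exhaustive ascending filtration with quotients of the form $\nabla(\nu)$. We shall use three known theorems.
\begin{enumerate}[(E1)]
\item $\Ext^i_B(\Delta(\eta),\nabla(\nu))$ is $\k$ if $i=0$ and $\eta=\nu$, and is zero otherwise \cite{vdk1}, \cite[Section 3.2]{vdk2}.
\item $N$ is excellent if and only if $\Ext^i_B(\Delta(\eta),N)=0$ for all $\eta$ and all $i>0$ \cite{vdk1}, \cite[Section 3.2]{vdk2}.
\item If $N$ is excellent and $\lambda$ is dominant, then $N\otimes\k_\lambda$ is excellent \cite{ma1}, \cite[Chapter 5]{vdk2}.
\end{enumerate}
They are usually stated for simply connected semisimple groups. They extend to $G$ because $G$ is a finite central quotient of the product of such a group with a torus.

The functors $H_w$ send each $\nabla(\nu)$ to a module of the same kind. So they preserve excellent modules and are exact on them. This has two consequences. First, the evaluation $\Ind_B^GN\to N$ is surjective when $N$ is excellent. Second, the tensor product of an excellent module with a $G$-module is excellent. Indeed, $H^0(\lambda)$ is excellent, and
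$$\nabla(w\mu)\otimes H^0(\lambda)\simeq H_w(\k_\mu\otimes H^0(\lambda)),$$
so (E3) applies.

\section{Weight windows for Borel quotients}

Fix a finite-dimensional $G$-module $E$ and dominant weights $\lambda_1,\dots,\lambda_p$. Put
$$\O=\Sym(E)\otimes\k[z_1,\dots,z_p],$$
where $B$ acts on $z_i$ through $\lambda_i$. We work in the bounded derived category of $B$-equivariant $\O$-modules. There, $\RHom(N\otimes\O,F)=\RG(B,N^*\otimes F)$ for every finite-dimensional $B$-module $N$.

\subsection{The zonotope}
Let $\beta_1,\dots,\beta_q$ be the list formed by the weights of $E$ with multiplicities, the roots, the weights $w\lambda_i$ for all pairs $(w,i)$, and the weights $w\varepsilon$ for all $w\in W$ and all $\varepsilon$ in a basis of $\Xi$. The zonotope
$$\Sigma=\sum_{j=1}^q[-1,1]\,\beta_j\subset\Xi_\R$$
is $W$-stable and has $0$ in its interior. Let $r(\chi)=\min\{t\ge0\mid\chi\in t\Sigma\}$ be the associated norm. Choose an integer $d\ge1$ with $d\,r(\Xi)\subset\Z$.

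Let $\chi\in\Xi$ be non-zero and put $r=r(\chi)$. Then $\chi$ lies in the relative interior of a unique proper face of $r\Sigma$. Choose a linear form $\sigma_\chi$ whose maximum on $r\Sigma$ is attained exactly on this face. We can then write
\begin{equation}\label{face.eq}
\chi=\sum_j a_j\beta_j,\qquad
\begin{cases}
a_j=r\operatorname{sgn}\sigma_\chi(\beta_j)&\text{if }\sigma_\chi(\beta_j)\ne0,\\
|a_j|<r&\text{if }\sigma_\chi(\beta_j)=0.
\end{cases}
\end{equation}
Define the \emph{height} of $\chi$ to be the integer
$$h(\chi)=(q+1)\,d\,r(\chi)+\#\{j\mid\sigma_\chi(\beta_j)\ne0\},$$
and set $h(0)=0$. Note that $h(\chi')\le h(\chi)$ implies $r(\chi')\le r(\chi)$.

\begin{lem}\label{zon.lem}
Suppose that $r=r(\chi)\ge1$.
\begin{enumerate}[(a)]
\item Let $J$ be a non-empty set of indices $j$ with $\sigma_\chi(\beta_j)<0$, and put $\chi'=\chi+\sum_{j\in J}\beta_j$. Then $h(\chi')<h(\chi)$.
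\item If $\langle\chi,\alpha^\vee\rangle>-r$ for every simple root $\alpha$, then $\sigma_\chi$ is dominant.
\end{enumerate}
\end{lem}

\begin{proof}
(a) In \eqref{face.eq}, replace $a_j=-r$ by $1-r$ for $j\in J$. This gives an expression for $\chi'$, so $r(\chi')\le r$. If the inequality is strict we are done. Otherwise $\chi'$ maximizes $\sigma_{\chi'}$ on $r\Sigma$, so every $j$ with $\sigma_{\chi'}(\beta_j)\ne0$ has coefficient $\pm r$ in the new expression. The number of coefficients equal to $\pm r$ has dropped by $|J|$.

(b) Put $\sigma=\sigma_\chi$, and suppose that $\sigma(\alpha)<0$ for a simple root $\alpha$. Removing the two roots $\pm\alpha$ from the list, write $\Sigma=\Sigma'+[-2,2]\alpha$, with $\Sigma'$ stable under $s_\alpha$. Then $\chi=\chi_0-2r\alpha$, where $\chi_0$ maximizes $\sigma$ on $r\Sigma'$. The inequality $\sigma(s_\alpha\chi_0)\le\sigma(\chi_0)$ gives $\langle\chi_0,\alpha^\vee\rangle\le0$. Hence $\langle\chi,\alpha^\vee\rangle\le-4r$, a contradiction.
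\end{proof}

For an integer $m\ge1$, put
$$\mathcal{W}_m=\langle\k_\nu\otimes\O\mid\nu\in\Xi\cap m\Sigma\rangle,\qquad
\mathcal{C}_m=\langle\mathcal{W}_m,\mathcal{W}_m^\perp\rangle.$$
Here $\mathcal{W}_m^\perp$ consists of the objects $F$ with $\RHom(\mathcal{W}_m,F)=0$. We abbreviate
$$F(w,\chi)=H_w(\k_\chi)\otimes\O.$$
By Lemma \ref{dem.lem}(a), $F(w,\chi)$ lies in $\mathcal{W}_m$ whenever $r(\chi)\le m$.

\subsection{The reduction step}

\begin{prop}\label{step.prop}
Let $w\in W$ and $\chi\in\Xi$. Suppose that $r(\chi)>m$ and that $\sigma_\chi$ is dominant. Then $F(w,\chi)$ lies in the thick subcategory generated by $\mathcal{W}_m^\perp$ and the following objects:
\begin{enumerate}[(i)]
\item $F(w,\chi')$, with $\chi'-\chi\in\Sigma$ and $h(\chi')<h(\chi)$;
\item $F(x,\chi')$, with $\chi'-\chi\in2\Sigma$ and $\ell(x)<\ell(w)$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $\sigma=\sigma_\chi$. Let $E_-\subset E$ be the sum of the weight spaces on which $\sigma$ is negative. It is $B$-stable because $\sigma$ is dominant. Let $I=\{i\mid\sigma(w^{-1}\lambda_i)<0\}$, and put
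$$C=H_w\big(\Sym(E/E_-)\otimes\k_\chi\big)\otimes\k[z_i\mid i\notin I].$$
Since $\Sym(E)$ is a $G$-algebra, the functors $H_s$ act on complexes of $B$-equivariant $\Sym(E)$-modules. Thus $C$ is a complex of equivariant $\O$-modules, on which the $z_i$ with $i\in I$ act by zero.

We claim that $C\in\mathcal{W}_m^\perp$. Let $\nu\in\Xi\cap m\Sigma$. By Lemma \ref{dem.lem}(b), $\RHom(\k_\nu\otimes\O,C)$ is a direct sum of complexes
\begin{equation}\label{van.eq}
\RG\big(B,\ H_{w^{-1}}(\k_{\lambda-\nu})\otimes\Sym(E/E_-)\otimes\k_\chi\big),
\end{equation}
where $\lambda$ is the weight of a monomial in the $z_i$ with $i\notin I$. Let $x\le w^{-1}$. As $\lambda$ is dominant, $x\lambda-w^{-1}\lambda$ is a sum of positive roots, so
$$\sigma(x\lambda)\ge\sigma(w^{-1}\lambda)\ge0.$$
Moreover $\sigma(x\nu)<\sigma(\chi)$, because $x\nu\in m\Sigma$ and $r(\chi)>m$. Finally, $\sigma$ is non-negative on the weights of $\Sym(E/E_-)$. By Lemma \ref{dem.lem}(a), $\sigma$ is positive on all weights in the cohomology of the coefficients of \eqref{van.eq}. The claim follows from Lemma \ref{dem.lem}(c).

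Now resolve $\Sym(E/E_-)$ and $\k[z_i\mid i\notin I]$ by their Koszul complexes, and filter the exterior powers of $E_-$ by weights. By the tensor identity, $C$ is a finite iterated extension of shifts of the objects
\begin{equation}\label{kos.eq}
\k_{\lambda_J}\otimes H_w(\k_{\chi+\xi})\otimes\O,\qquad \lambda_J=\sum_{i\in J}\lambda_i.
\end{equation}
Here $J\subset I$, and $\xi$ is the sum of a sublist of the weights of $E_-$. The term for which both $J$ and the sublist are empty is $F(w,\chi)$. So $F(w,\chi)$ lies in the thick subcategory generated by $C$ and the remaining terms.

Apply Lemma \ref{dem.lem}(d) to one of these remaining terms. We obtain $F(w,\chi+\xi+w^{-1}\lambda_J)$, together with objects $F(x,\chi+\xi+\zeta)$ where $\ell(x)<\ell(w)$ and $\zeta\in\conv(W\lambda_J)\subset\Sigma$. The latter are of type (ii). The weight $\xi+w^{-1}\lambda_J$ is the sum of a non-empty sublist of the $\beta_j$, and $\sigma$ is negative on each of its members. So the former is of type (i), by Lemma \ref{zon.lem}(a).
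\end{proof}

\subsection{Generation}
The weights of type (ii) may have larger norm than $\chi$, and neither type need be dominant. The next proposition allows a bounded error in both respects.

\begin{prop}\label{ind.prop}
For all integers $l,c\ge0$ there is an integer $m(l,c)$ with the following property. If $m\ge m(l,c)$, $\ell(w)\le l$, and
$$r(\chi)\le m+c,\qquad\langle\chi,\alpha^\vee\rangle\ge-c\quad\text{for all simple roots }\alpha,$$
then $F(w,\chi)\in\mathcal{C}_m$.
\end{prop}

\begin{proof}
We use induction on $l$, for all $c$ at once, and set $m(-1,c)=1$. Choose an integer $b\ge2$ with $|\langle\zeta,\alpha^\vee\rangle|\le b$ for all $\zeta\in2\Sigma$ and all simple roots $\alpha$. Put
$$t_0=(q+1)(dc+1),\qquad c'=c+(t_0+1)b,$$
$$m(l,c)=\max\{c'+1,\ m(l-1,c')\}.$$
These numbers do not depend on $m$. Fix $m\ge m(l,c)$ and $w$ with $\ell(w)\le l$.

For $0\le t\le t_0$, let $A_t$ be the set of weights $\chi$ such that
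$$h(\chi)\le(q+1)d(m+c)+q-t,\qquad\langle\chi,\alpha^\vee\rangle\ge-c-tb\quad\text{for all simple }\alpha.$$
The weights in the statement form $A_0$, and $r\le m+c$ on every $A_t$. We show by descending induction on $t$ that $F(w,\chi)\in\mathcal{C}_m$ for $\chi\in A_t$.

This is clear if $r(\chi)\le m$, which is automatic for $t=t_0$. So let $t<t_0$ and $r(\chi)>m$. Since $m>c'$, Lemma \ref{zon.lem}(b) shows that $\sigma_\chi$ is dominant, and Proposition \ref{step.prop} applies. The weights of type (i) lie in $A_{t+1}$, so the corresponding objects lie in $\mathcal{C}_m$. The weights of type (ii) satisfy $r(\chi')\le m+c'$ and $\langle\chi',\alpha^\vee\rangle\ge-c'$. The corresponding objects lie in $\mathcal{C}_m$ because $\ell(x)\le l-1$ and $m\ge m(l-1,c')$.
\end{proof}

\begin{thm}\label{window.thm}
For all sufficiently large $m$, the category $\mathcal{C}_m$ contains $N\otimes\O$ for every finite-dimensional $B$-module $N$.
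\end{thm}

\begin{proof}
Let $m\ge m(\dim G/B,1)$. By Proposition \ref{ind.prop}, $\nabla(\nu)\otimes\O$ lies in $\mathcal{C}_m$ for all $\nu\in\Xi\cap(m+1)\Sigma$. Hence $\mathcal{W}_{m+1}\subset\mathcal{C}_m$, by \eqref{tri.eq}. Since $\mathcal{W}_{m+1}^\perp\subset\mathcal{W}_m^\perp$, it follows that $\mathcal{C}_{m+1}\subset\mathcal{C}_m$. Iterating, we get $\mathcal{W}_{m'}\subset\mathcal{C}_m$ for every $m'\ge m$.
\end{proof}

\section{Non-commutative resolutions of algebras of covariants}

\subsection{Tilting modules}
The following construction is Ringel's method of universal extensions; see \cite{dr}.

\begin{prop}\label{tilt.prop}
Let $P$ be a parabolic subgroup. Let $\Pi$ be the set of weights in a $W$-stable convex polytope containing $0$. There is a finite-dimensional excellent $P$-module $\Omega$, with weights in $\Pi$, such that:
\begin{enumerate}[(a)]
\item the trivial module is a direct summand of $\Omega$;
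\item $\Ext^i_B(\Omega,N)=0$ for all $i>0$ and all excellent $B$-modules $N$;
\item $\RInd_B^P\k_\nu\in\langle\Omega\rangle$ for all $\nu\in\Pi$;
\item $\End_B(\Omega)$ has finite global dimension.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Pi_P\subset\Pi$ consist of the weights that are antidominant for the Levi subgroup of $P$. For $\nu\in\Pi_P$, the module $\nabla(\nu)$ is a $P$-module. For any $\nu\in\Pi$, we have $\RInd_B^P\nabla(\nu)=\nabla(\nu')$ with $\nu'\in\Pi_P$. Recall also that restriction from $P$ to $B$ preserves all Ext groups.

By (E1) and \eqref{tri.eq}, $\RHom_B(\nabla(\nu),\nabla(\eta))$ vanishes unless $\eta\preceq\nu$, and equals $\k$ for $\eta=\nu$. Refine $\prec$ to a total order on $\Pi_P$. For $\nu\in\Pi_P$, start from $\nabla(\nu)$ and run through the smaller $\eta\in\Pi_P$ in decreasing order. At each step, replace the current module $N$ by the universal extension
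$$0\to\Ext^1_B(N,\nabla(\eta))^*\otimes\nabla(\eta)\to N'\to N\to0.$$
The resulting $P$-module $\Omega(\nu)$ satisfies $\Ext^1_B(\Omega(\nu),\nabla(\eta))=0$ for all $\eta\in\Pi_P$. Put $\Omega=\bigoplus_{\nu\in\Pi_P}\Omega(\nu)$.

The weight $0$ is minimal for $\prec$, so $\Omega(0)=\k$. This is (a). By construction $\langle\Omega\rangle=\langle\nabla(\nu)\mid\nu\in\Pi_P\rangle$, so (c) follows from \eqref{tri.eq}. By the standardization theorem of Dlab and Ringel \cite{dr}, the endomorphism algebra of a module constructed in this way is quasi-hereditary. This gives (d).

For $\nu\in\Pi$ we have $\Ext^1_B(\Omega,\nabla(\nu))=\Ext^1_P(\Omega,\nabla(\nu'))=0$. For $\nu\notin\Pi$ the same vanishing follows from (E1) and \eqref{tri.eq}. So $\Ext^1_B(\Omega,-)$ vanishes on excellent modules. By (E2), the cokernel of an embedding of an excellent module in an injective module is excellent. Dimension shifting now gives (b).
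\end{proof}

\subsection{Global dimension}\label{gl.sub}
Let $Z$ be a smooth affine $G$-variety, and let $\lambda_1,\dots,\lambda_p$ be dominant characters of a parabolic subgroup $P$. Choose a closed equivariant embedding of $Z$ in a linear space $V=\Spec\Sym(E)$. Apply Section 2 to $E$ and the $\lambda_i$, and fix $m$ as in Theorem \ref{window.thm}. Let $\Omega$ be given by Proposition \ref{tilt.prop} for $\Pi=\Xi\cap m\Sigma$.

Write $\k[z]=\k[z_1,\dots,z_p]$, and consider the $G$-algebras
$$\mathfrak{S}=\Ind_P^G\k[z],\qquad\mathfrak{A}=\Ind_P^G(\End_\k(\Omega)\otimes\k[z]).$$
The algebra $\mathfrak{S}$ is generated by the $H^0(\lambda_i)$. The variety $G\times_P\Spec\k[z]$ is closed in $G/P\times\bigoplus_iH^0(\lambda_i)^*$, and so is proper over $\Spec\mathfrak{S}$. Hence $\mathfrak{A}$ is a finite $\mathfrak{S}$-module. For any affine $G$-variety $Y$, put
\begin{align*}
R(Y)&=(\k[Y]\otimes\k[z])^P=(\k[Y]\otimes\mathfrak{S})^G,\\
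\Lambda(Y)&=(\End_\k(\Omega)\otimes\k[Y]\otimes\k[z])^P=(\k[Y]\otimes\mathfrak{A})^G.
\end{align*}
By Hilbert's theorem, $R(Y)$ is finitely generated and $\Lambda(Y)$ is finite over it.

\begin{prop}\label{gl.prop}
The algebra $\Lambda(Z)$ has finite global dimension.
\end{prop}

\begin{proof}
We first treat $\Lambda=\Lambda(V)$, which is the endomorphism algebra of the $B$-equivariant $\O$-module $\Omega\otimes\O$. As a $B$-module, $\Omega\otimes\O$ is a direct sum of modules $\Omega\otimes\Sym^jE\otimes\k_\lambda$ with $\lambda$ dominant. These are excellent. By Proposition \ref{tilt.prop}(b), the functor
$$\Phi=\RHom(\Omega\otimes\O,-),$$
with values in the derived category of $\Lambda$-modules, sends $\Omega\otimes\O$ to $\Lambda$.

Since $\Omega^*\otimes\O$ is a $P$-module, evaluation induces an isomorphism
$$\Phi\big((\RInd_B^P\k_\nu)\otimes\O\big)\simeq\Phi(\k_\nu\otimes\O).$$
For $\nu\in\Pi$, this complex is perfect by Proposition \ref{tilt.prop}(c). Also $\Phi$ vanishes on $\mathcal{W}_m^\perp$, because $\Omega\otimes\O\in\mathcal{W}_m$. By Theorem \ref{window.thm}, $\Phi(N\otimes\O)$ is therefore perfect for every finite-dimensional $B$-module $N$.

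Grade $\O$ and $\Lambda$ by polynomial degree. The Koszul resolution of $\O/\O_{>0}$ shows that
$$\Phi(\Omega\otimes\O/\O_{>0})=\RHom_B(\Omega,\Omega)=\Lambda_0$$
has finite projective dimension over $\Lambda$. By Proposition \ref{tilt.prop}(d), so does every simple $\Lambda_0$-module. The global dimension of a non-negatively graded noetherian algebra with finite-dimensional $\Lambda_0$ is the maximum of these projective dimensions. Thus $\gldim\Lambda(V)<\infty$.

To pass to $Z$ we compare $V$ with the normal bundle $Y$ of $Z$ in $V$; an analogous reduction is made in \cite{svdb}. Let $I\subset\k[V]$ be the ideal of $Z$. Since $Z$ is smooth and $G$ is linearly reductive, there are compatible isomorphisms of $G$-algebras $\k[V]/I^j\simeq\k[Y]/\k[Y]_{\ge j}$. They induce isomorphisms
$$\Lambda(V)/(I^j\otimes\mathfrak{A})^G\simeq\Lambda(Y)/\Lambda(Y)_{\ge j},$$
and similarly for $R$. The module $\bigoplus_j(I^j\otimes\mathfrak{A})^G$ is finite over the finitely generated algebra $\bigoplus_j(I^j\otimes\mathfrak{S})^G$. So the filtration of $\Lambda(V)$ above defines the $(I\otimes\mathfrak{S})^G$-adic topology. The same argument applies to $Y$. It follows that $\Lambda(V)$ and $\Lambda(Y)$ have isomorphic completions at every closed point of $\Spec R(Z)$.

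Let $N,N'$ be simple $\Lambda(Z)$-modules. They are finite-dimensional, so their Ext groups can be computed after completion. Hence
$$\Ext^i_{\Lambda(Y)}(N,N')\simeq\Ext^i_{\Lambda(V)}(N,N').$$
The algebra $\Lambda(Y)$ is non-negatively graded, with $\Lambda(Y)_0=\Lambda(Z)$. So the degree zero part of the left side is $\Ext^i_{\Lambda(Z)}(N,N')$, which must vanish for $i>\gldim\Lambda(V)$. As $\Lambda(Z)$ is finite over a finitely generated commutative algebra, this bounds its global dimension.
\end{proof}

\subsection{The main results}

\begin{thm}\label{main.thm}
Let $Z$ be a smooth affine $G$-variety, let $\Gamma\subset\Xi^+$ be a saturated monoid, and put $R=R(Z,\Gamma)$.
\begin{enumerate}[(a)]
\item There are a module-finite $R$-algebra $\Lambda$ of finite global dimension and an idempotent $e\in\Lambda$ with $e\Lambda e=R$.
\item If $G$ acts generically on $Z$, then moreover $\Lambda\simeq\End_R(M)$ for a non-zero finitely generated torsion-free $R$-module $M$.
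\end{enumerate}
\end{thm}

\begin{proof}
(a) We put $R$ in the form of Subsection \ref{gl.sub}, for a larger group. Choose distinct primitive vectors $v_1,\dots,v_p\in\Hom(\Z\Gamma,\Z)$ such that
$$\Gamma=\{\gamma\in\Z\Gamma\mid v_i(\gamma)\ge0\text{ for all }i\}.$$
By adding redundant inequalities, arrange that every simple coroot $\alpha^\vee$ which is non-zero on $\Gamma$ restricts to $n_\alpha v_{i(\alpha)}$, for some index $i(\alpha)$ and some integer $n_\alpha>0$.

Let $\widetilde G\to G$ be a finite central cover, with kernel $A$, on which the fundamental weights $\omega_\alpha$ are defined. Put $\widetilde\lambda_i=\sum_{i(\alpha)=i}n_\alpha\omega_\alpha$. Let $D=\mathbb{G}_m^p$, with coordinate characters $\delta_i$, and define
$$G'=(\widetilde G\times D)\big/\big\{(a,\widetilde\lambda_1(a)^{-1},\dots,\widetilde\lambda_p(a)^{-1})\ \big|\ a\in A\big\}.$$
This is a central extension of $G$ by $D$. Let $P'\subset G'$ be the preimage of $P_\Gamma$. Each $\lambda_i=\widetilde\lambda_i+\delta_i$ is a dominant character of $P'$.

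For $\gamma\in\Z\Gamma$, the weight $\gamma-\sum_iv_i(\gamma)\lambda_i$ is orthogonal to all coroots, so it is a character of $G'$. Let $G'$ act on the torus $S=\Spec\k[\Z\Gamma]$ so that the monomial $y^\gamma$ has this weight. Put
$$\O'=\k[Z\times S]\otimes\k[z_1,\dots,z_p],$$
with $z_i$ of weight $\lambda_i$, and write $v=(v_1,\dots,v_p)$. The monomial $y^\gamma z^n$ has $D$-weight $n-v(\gamma)\in\Z^p$. It is $D$-invariant exactly when $n=v(\gamma)$; in that case $\gamma\in\Gamma$, and its $P'$-weight is $\gamma$. Therefore $(\O')^{P'}=R$.

Apply Proposition \ref{gl.prop} to $G'$, $P'$ and $Z\times S$. We obtain a $P'$-module $\Omega$ such that
$$\Lambda=(\End_\k(\Omega)\otimes\O')^{P'}$$
is finite over $R$ and has finite global dimension. The projection onto a trivial one-dimensional summand of $\Omega$ is the required idempotent.

\smallskip

(b) For a character $\kappa$ of $G'$, put
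$$M=(\Omega\otimes\k_\kappa\otimes\O')^{P'}.$$
This $R$-module is torsion-free, and it is finitely generated by the argument of Subsection \ref{gl.sub}. We first choose $\kappa$ so that $M$ generates the free $\O'$-module $\Omega\otimes\k_\kappa\otimes\O'$ in codimension one.

Decompose $\Omega=\bigoplus_\theta\Omega_\theta$ into $D$-weight spaces, each of which is excellent. Fix a Euclidean norm on $\R\Gamma$, and give the dual space the dual norm. The characters of $G'$ restrict to a subgroup of finite index in $\Z^p$. So for every $t>0$ we can choose $\kappa$ such that each of the finitely many vectors $c=-\theta-\kappa|_D$ differs from $t(|v_1|,\dots,|v_p|)$ by an amount bounded independently of $t$.

Let $x_i$ be the unit vector with $v_i(x_i)=-|v_i|$. For $j\ne i$ we have $v_j(x_i)>-|v_j|$, since $v_j$ is not a positive multiple of $v_i$. As $v_i$ is primitive, there is a point $\gamma\in\Z\Gamma$ at bounded distance from $tx_i$ with $v_i(\gamma)=-c_i$. For large $t$ it satisfies $v_j(\gamma)+c_j\ge0$ for all $j$. Fix such a $t$. For each $\theta$ and each $i$, we have found a monomial
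$$u=y^\gamma z^{v(\gamma)+c}\in\O'$$
of $D$-weight $c$ that does not involve $z_i$. (If $p=0$, take $\kappa=0$ and $u=1$.)

The weight of $u$ is dominant. So $N=\Omega_\theta\otimes\k_\kappa\otimes\k u$ is excellent by (E3), and $D$ acts trivially on it. Let $Z^\circ\subset Z$ be the set of points with closed $G$-orbit and trivial stabilizer. For $x\in Z^\circ$, evaluation at $x$ factors as
$$(N\otimes\k[Z])^{P'}=(\Ind_B^GN\otimes\k[Z])^G\longrightarrow\Ind_B^GN\longrightarrow N.$$
The first arrow is restriction to the closed orbit $Gx\simeq G$, so it is surjective. The second is surjective because $N$ is excellent. Now $(N\otimes\k[Z])^{P'}\subset M$. Thus $M$ generates $\Omega\otimes\k_\kappa\otimes\O'$ at every point of $Z^\circ\times S\times\mathbb{A}^p$ where at most one $z_i$ vanishes. The complement of this set has codimension at least two.

Let $K$ be the fraction field of $\O'$. Taking $D$-invariants first, and using the description of the open orbit of $X_\Gamma$, we find $K^{P'}=\k(Z\times X_\Gamma)^G$. The $G$-orbits in $Z^\circ\times X_\Gamma$ are closed in $Z\times X_\Gamma$, so they are separated by regular invariants. Hence $K^{P'}$ is the fraction field of $R$ \cite{pv}. Invariant vectors that are linearly independent over $K^{P'}$ remain independent over $K$, as one sees from a shortest linear relation. Therefore the map
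$$M\otimes_RK\longrightarrow\Omega\otimes\k_\kappa\otimes K$$
is injective. It is surjective by the previous paragraph.

It follows that every $\varphi\in\End_R(M)$ extends uniquely to a $P'$-invariant element of $\End_\k(\Omega)\otimes K$. This extension preserves $M$, so it has no pole in codimension one. Since $\O'$ is normal, it belongs to $\Lambda$. We conclude that the natural map $\Lambda\to\End_R(M)$ is bijective.
\end{proof}

In the situation of (a), the functor $-\otimes^L_Re\Lambda$ embeds the derived category of $R$ fully faithfully in that of $\Lambda$. So $\Lambda$ is a categorical resolution of $R$, in the same sense as in \cite[Corollary 1.3.2]{svdb}.

The translation action of $G$ on itself is generic. The two examples of Subsection \ref{cov.sub} thus give the following statements.

\begin{cor}\label{horo.cor}
The coordinate ring of every normal affine horospherical variety has a non-commutative resolution, given by a torsion-free module. \qed
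\end{cor}

\begin{cor}\label{inv.cor}
Let $Z$ be a smooth affine $G$-variety, and let $H\subset G$ be a closed subgroup containing $U$. Then $\k[Z]^H$ is a corner of a module-finite algebra of finite global dimension. If $G$ acts generically on $Z$, this algebra can be chosen to be a non-commutative resolution of $\k[Z]^H$. \qed
\end{cor}

\begin{ex}
A reductive monoid with unit group $G$ has coordinate ring $\bigoplus_{\lambda\in\Gamma}H^0(\lambda)\otimes H^0(\lambda)^*$, for a saturated monoid $\Gamma$. The associated graded ring for the dominance order defines a normal affine horospherical $G\times G$-variety \cite{pop}. By Corollary \ref{horo.cor}, every reductive monoid degenerates flatly to a variety with a non-commutative resolution. In particular, the asymptotic semigroup of every semisimple group has one.
\end{ex}

\begin{ex}
Let $G_1\subset G$ be a connected reductive subgroup, with maximal unipotent subgroup $U_1$. The graded pieces of the branching algebra $\k[G]^{U_1\times U}$ are the multiplicity spaces for restriction from $G$ to $G_1$. Corollary \ref{inv.cor}, applied to the action of $G_1\times G$ on $G$, realizes this ring as a corner of a module-finite algebra of finite global dimension.
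\end{ex}

\section{Cones over flag varieties}

Let $P\neq G$ be a parabolic subgroup, and let $L=\mathcal{L}(\k_\lambda)$ be an ample line bundle on $G/P$. The ring
$$R=\bigoplus_{j\ge0}H^0(G/P,L^j)$$
is the coordinate ring of the horospherical variety $X_{\mathbb{N}\lambda}$. We show that in this case the resolution can be made reflexive. Write $\mathcal{F}(j)=\mathcal{F}\otimes L^j$, and put $n=\dim G/P$.

\subsection{A bundle between $\O_{G/P}$ and $L$}
Take $\Omega$ as in Proposition \ref{tilt.prop}, for a set $\Pi$ containing $0,\lambda,\dots,n\lambda$. Let $\T=\mathcal{L}(\Omega)$ be the associated bundle on $G/P$.

\begin{lem}\label{bundle.lem}
\leavevmode
\begin{enumerate}[(a)]
\item $\T$ generates $D^b(\operatorname{coh}G/P)$, and $\Ext^i(\T,\T(j))=0$ for $i>0$ and $j\ge0$.
\item Both $\T$ and $\T^\vee(1)$ are globally generated.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By Proposition \ref{tilt.prop}(c), $\langle\T\rangle$ contains $L^j$ for $0\le j\le n$. These line bundles generate the derived category \cite{or}. For a finite-dimensional $G$-module $E$, we have
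$$(\Ext^i(\T,\T(j))\otimes E)^G=\Ext^i_B(\Omega,\Omega\otimes\k_{j\lambda}\otimes E).$$
This vanishes for $i>0$ and $j\ge 0$, by Proposition \ref{tilt.prop}(b).

(b) The bundle $\T$ is globally generated because $\Omega$ is excellent. Next, the injective module $\k[B]$ is excellent by (E2). By Lemma \ref{dem.lem}(b), the complex
$$H_w(\Omega^*)\simeq\RG(B,H_w(\Omega^*)\otimes\k[B])\simeq\RHom_B(\Omega,H_{w^{-1}}\k[B])$$
is concentrated in degree zero. Hence $H^1(X,\T^\vee)=0$ for every Schubert variety $X\subset G/P$.

By \cite{ma2} (see also \cite{ls}), a dominant line bundle on $G/B$ has a finite filtration by coherent subsheaves whose quotients are structure sheaves of Schubert varieties. The derived direct image in $G/P$ of such a quotient is again the structure sheaf of a Schubert variety. So $L$ has a filtration of the same kind.

Let $L\to\O_X$ be its last quotient. Then $L|_X$ is trivial, and since $L$ is ample, $X$ is a point. The kernel $\mathcal{I}_X(1)$ is filtered by structure sheaves of Schubert varieties, so $H^1(G/P,\T^\vee\otimes\mathcal{I}_X(1))=0$. Thus $\T^\vee(1)$ is generated by global sections at one point. By equivariance, it is generated everywhere.
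\end{proof}

By (a), $\T$ is a tilting bundle. So $\End(\T)$ has finite global dimension, and $\RHom(\T,-)$ is an equivalence of bounded derived categories.

Write $\T\simeq\T'\oplus L^{\oplus a}$, where $a\ge0$ and $\T'$ has no direct summand isomorphic to $L$. The trivial line bundle is a summand of $\T'$, by Proposition \ref{tilt.prop}(a). Hence every indecomposable summand of $\T$ is a summand of $\T'$ or of $\T'(1)$.

\begin{lem}\label{narrow.lem}
We have $\Hom(\T'(j),\T')=0$ for all $j>0$. Moreover, $\End(\T')$ has finite global dimension.
\end{lem}

\begin{proof}
By Lemma \ref{bundle.lem}(b), $\T'$ embeds in a direct sum of copies of $L$. So $\Hom(L^j,\T')=0$ for $j\ge2$. The same holds for $j=1$, since a non-zero map $L\to\T'$ would split. As $\T'$ is globally generated, the first assertion follows. The vanishing of $\Hom(L,\T')$ also shows that $\End(\T)$ is a triangular matrix algebra with $\End(\T')$ as a diagonal block. This gives the second assertion.
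\end{proof}

\subsection{Reflexive resolutions}

\begin{thm}\label{cone.thm}
The $R$-module $M=\bigoplus_{j\in\Z}H^0(G/P,\T'(j))$ is reflexive and has $R$ as a direct summand. Its endomorphism ring has finite global dimension.
\end{thm}

\begin{proof}
The module $M$ consists of the sections of a vector bundle on the punctured cone, and $R$ is normal of dimension at least two. So $M$ is reflexive. The trivial summand of $\T'$ gives the summand $R$. For a coherent sheaf $\mathcal{F}$ on $G/P$, put
$$\mathcal{F}_*=\bigoplus_{j\in\Z}\Hom(\T',\mathcal{F}(j)).$$
Then $\Lambda=\End_R(M)$ equals $\T'_*$. By Lemma \ref{narrow.lem}, $\Lambda$ is non-negatively graded and $\Lambda_0$ has finite global dimension. It suffices to show that every finitely generated graded $\Lambda$-module has finite projective dimension.

The functor $\mathcal{F}\mapsto\mathcal{F}_*$ is left exact, so a second syzygy of such a module has the form $\mathcal{F}_*$. Call $\mathcal{F}$ \emph{regular} if $\Ext^i(\T,\mathcal{F})=0$ for $i>0$. After a shift of the grading, we may assume that $\mathcal{F}$ is regular.

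Take the part of the graded projective cover of $\mathcal{F}_*$ that is generated in degrees $\le0$. It comes from a map $\mathcal{E}\to\mathcal{F}$, where $\mathcal{E}$ is a finite sum of summands of bundles $\T'(j)$ with $j\ge0$. By Lemma \ref{bundle.lem}(a), $\mathcal{E}$ is regular. Complete this map to a triangle $\mathcal{K}\to\mathcal{E}\to\mathcal{F}\to\mathcal{K}[1]$.

The map $\mathcal{E}_*\to\mathcal{F}_*$ is surjective in degrees $0$ and $-1$. So $\Hom(\T,\mathcal{E})\to\Hom(\T,\mathcal{F})$ is surjective, and $\RHom(\T,\mathcal{K})$ is concentrated in degree zero. Resolving this $\End(\T)$-module, we represent $\mathcal{K}$ by a finite complex in degrees $\le0$ whose terms are sums of summands of $\T$. The triangle shows that $\mathcal{K}$ has no cohomology in negative degrees, so $\mathcal{K}$ is a sheaf. By Lemma \ref{bundle.lem}(a), $\Ext^i(\T,\mathcal{K}(j))=0$ for $i>0$ and $j\ge0$. Consequently $\mathcal{K}$ is regular, and
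$$0\to\mathcal{K}_*\to\mathcal{E}_*\to\mathcal{F}_*\to0$$
is exact in all degrees.

Thus $\mathcal{F}_*$ is generated in degrees $\le0$, and its first syzygy again comes from a regular sheaf. By iteration, all terms of the minimal graded projective resolution of $\mathcal{F}_*$ are generated in degrees $\le0$. On the other hand, the lowest degree part of a minimal graded resolution is a minimal resolution over $\Lambda_0$. So the lowest degree occurring in a term rises by at least one every $\gldim\Lambda_0+1$ steps. The resolution is therefore finite.
\end{proof}

\begin{ex}
If $G$ is simple and $\lambda$ is the highest root, then $\Spec R$ is the closure of the minimal nilpotent orbit. It therefore has a reflexive non-commutative resolution in every type.
\end{ex}

\begin{ex}
Let $f$ be a minimal non-zero idempotent of a reductive monoid with zero and unit group $G$. Then $\overline{GfG}=GfG\cup\{0\}$ is a normal cone over $G/P_f\times G/P_f^-$, a closed orbit of the associated projective group embedding \cite[Proposition 1.2]{go}. Theorem \ref{cone.thm} gives a reflexive non-commutative resolution of this cone, with no assumption of rational smoothness.
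\end{ex}

\end{document}
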